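\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mn}{\mathcal{M}_n(\mathbb{C})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\title[Realizability from real commutator spectra]{A short proof of
realizability for matrix semigroups with real commutator spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mastnak and Radjavi showed that an irreducible semigroup of complex
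matrices is similar to a real one if all its ring commutators have real
spectra. We give a short proof by averaging the trace of a squared
commutator. Their structure theorem for compact groups, on which the
original proof rests, is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be a multiplicative semigroup of complex $n\times n$ matrices,
$n\ge 2$, whose only common invariant subspaces are $\{0\}$ and $\CC^n$.
Such a semigroup is called irreducible, and it is called realizable if a
single similarity makes all its members real. It is known that $\cS$ is
realizable when its members have real spectra (see \cite{B} and \cite{Y}).
Mastnak and Radjavi \cite[Theorem 5.2]{MR2} reached the same conclusion
assuming that the ring commutators $AB-BA$, $A,B\in\cS$, have real spectra.
The restriction $n\ge2$, tacit in their statement, is necessary because
all $1\times1$ matrices commute.

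Their proof, the only one we know of, first classifies the irreducible
compact groups with this property \cite[Theorem 4.1]{MR2}. The
classification starts from a noncentral involution, supplied by the study
of minimal nonabelian groups in \cite{MR1}, and continues with a nine-step
argument involving the theorems of Clifford and Schur--Zassenhaus.
Realizability criteria from \cite{BMR1}, \cite{BMR2}, and \cite{RY} then
lead from groups to semigroups.

Is the classification needed? We show that it is not. The square of a
matrix with real spectrum has nonnegative trace, and averaging this
inequality over a compact group brings out the Frobenius--Schur indicator.
If the group is not realizable, then equality holds throughout, and two
further averages give a contradiction. The complete proof of the
realizability theorem (Theorem \ref{thm-main}) consists of Sections
\ref{sec-prelim}, \ref{sec-groups}, and \ref{sec-semigroups}. It quotes
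only the textbook facts in Subsection \ref{sub-haar}, and it uses no finite
group theory and no induction. Nor does the equality case rely on
Guralnick's theorem \cite{G} that semigroups with nilpotent ring
commutators are triangularizable.

Knowing realizability in advance also shortens the classification. We
carry this out in Section \ref{sec-structure}, so that both principal
results of \cite{MR2} are proved here in full.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
We write $[A,B]=AB-BA$, and say that a set of matrices has
\emph{property} (R) if $[A,B]$ has real spectrum for all its members $A$
and $B$. The property survives passing to subsets, restricting to
invariant subspaces, adjoining real multiples, and taking closures. In a
group with (R) the difference of two conjugate elements has real spectrum,
because
\[
A-BAB^{-1}=[AB^{-1},B].
\]
A \emph{real form} of a complex space $V$ is a real subspace $U$ with
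$V=U\oplus iU$. A set of operators is realizable exactly when it leaves a
real form invariant. We denote by $\tau=\frac1n\tr$ the normalized trace
on $\Mn$, and by $\RR^+$ the nonnegative reals.

\subsection{Averaging over compact groups}\label{sub-haar}
Let $\cG\subseteq\Mn$ be a compact group. It is similar to a unitary
group, so $|\tau|\le1$ on $\cG$, with equality only at scalar matrices.
Integrals are taken with respect to the Haar probability measure. A
nonnegative continuous function with integral zero vanishes identically.
We use the following facts \cite[Chapter II]{BD}.

\begin{itemize}
\item[(a)] The integral of the character of a continuous representation is
the dimension of its space of fixed vectors. In particular
$\int\tau(G)^2\,dG\ge0$, and for every continuous representation $\rho$
the number $\int|\tr\rho(G)|^2\,dG$ is the dimension of the commutant of
$\rho(\cG)$.
\item[(b)] (Schur) If $\cG$ is irreducible, then
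$\int GXG^{-1}\,dG=\tau(X)I$ for every $X\in\Mn$.
\item[(c)] (Frobenius--Schur) If $\cG$ is irreducible, then the
\emph{indicator} $\int\tr(G^2)\,dG$ is $1$ when $\cG$ is realizable, and
is $0$ or $-1$ otherwise.
\end{itemize}

\subsection{Compressions of semigroups}
In this subsection $\cS\subseteq\Mn$ is an irreducible semigroup, $n\ge2$,
and $A$ is a nonzero member of $\cS$ with range $W$. For every $y\ne0$ the
set $\cS y$ spans $\CC^n$: its span is invariant, and is nonzero since
$\CC y$ is not invariant. Consequently $A\cS y$ spans $W$, so that
$A\cS|_W$ is a nonzero irreducible semigroup on $W$.

The next two lemmas are versions of known reductions. Compare \cite{BMR1}
and \cite{RY} for the first, and \cite[Lemma 3.1.6]{RR} for the second.
The compression $A\cS|_W$ is also used in \cite{Y}.

\begin{lemma}\label{lem-lift}
If $A\cS|_W$ is realizable, then so is $\cS$.
\end{lemma}

\begin{proof}
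Let $W_0$ be a real form of $W$ invariant under $A\cS$. Choose
$0\ne w\in W_0$ and let $U$ be the real span of $\cS w$. Then $U$ is
$\cS$-invariant, $U+iU=\CC^n$, and $AU\subseteq W_0$. Since
$W_0\cap iW_0=\{0\}$, the invariant complex subspace $U\cap iU$ lies in
$\ker A$, and is therefore zero. Thus $U$ is a real form.
\end{proof}

\begin{lemma}\label{lem-compress}
Suppose that $\cS=\overline{\RR^+\cS}$ has \textup{(R)} and that $A$ has
the least rank among the nonzero members of $\cS$. Then
$A\cS|_W\subseteq\RR^+\cG$ for some irreducible compact group $\cG$ on $W$
with \textup{(R)}.
\end{lemma}

\begin{proof}
The closure $\cT$ of $A\cS|_W$ is an irreducible semigroup with (R), and
$\cT=\RR^+\cT$. If $T=\lim AS_k|_W\in\cT$, then $TA=\lim AS_kA$ belongs to
$\cS$ and has range $TW$. By minimality of rank, $T$ is zero or
invertible. Hence $\cT=\RR^+\cG$, where
\[
\cG=\{T\in\cT:|\det T|=1\}.
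\]
The semigroup $\cG$ is compact, being the image of $\{T\in\cT:\|T\|=1\}$
under $T\mapsto|\det T|^{-1/\dim W}\,T$. For $G\in\cG$ choose a convergent
sequence of powers $G^{k_j}$ with $k_{j+1}\ge k_j+2$. Then
$G^{-1}=\lim G^{k_{j+1}-k_j-1}\in\cG$, so $\cG$ is a group.
\end{proof}

\section{Compact groups with real commutator spectra are realizable}
\label{sec-groups}

This section contains the heart of the argument.

\begin{thm}\label{thm-group}
For $n\ge2$, every irreducible compact group $\cG\subseteq\Mn$ with
property \textup{(R)} is realizable.
\end{thm}

One lemma is needed for the equality case. For irreducible characters of
finite groups, closely related statements are known from the study of
powers of characters (see \cite{BC} and \cite{A}).

\begin{lemma}\label{lem-vanish}
Let $\cG\subseteq\Mn$ be a compact group such that $\tau(G^2)=\tau(G)^2$
for all $G\in\cG$. Then $\tau(A)=0$ for every nonscalar $A\in\cG$.
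\end{lemma}

\begin{proof}
Let $\cK$ be the closed subgroup generated by $A$. It is abelian, so
$K\mapsto K^2$ is a representation of $\cK$, whose commutant contains that
of $\cK$. By (a),
\[
\int_{\cK}|\tau(K)|^4\,dK=\int_{\cK}|\tau(K^2)|^2\,dK
\ge\int_{\cK}|\tau(K)|^2\,dK.
\]
Hence the nonnegative function $|\tau|^2-|\tau|^4$ vanishes on $\cK$. As
$|\tau(A)|<1$, we get $\tau(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-group}]
For $A,B\in\cG$ put
\[
F(A,B)=\tfrac12\,\tau\bigl((A-BAB^{-1})^2\bigr)
=\tau(A^2)-\tau(ABAB^{-1}).
\]
Since $A-BAB^{-1}$ has real spectrum, $F(A,B)\ge0$, with equality only if
$A-BAB^{-1}$ is nilpotent. By (b),
\begin{equation}\label{eq-average}
\int F(A,B)\,dB=\tau(A^2)-\tau(A)^2.
\end{equation}
Suppose that $\cG$ is not realizable. By (c) and (a), the right side of
\eqref{eq-average} has nonpositive integral, so $F$ vanishes identically.
Thus every $A-BAB^{-1}$ is nilpotent. Moreover, by \eqref{eq-average} and
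Lemma \ref{lem-vanish}, $\tau$ vanishes at all nonscalar members of $\cG$.

Fix a nonscalar $A\in\cG$, and for $B\in\cG$ consider $C=A^{-1}BAB^{-1}$.
If $C$ is nonscalar, then $\tau(C)=0$. If $C=\lambda I$, then
$(1-\lambda)A=A-BAB^{-1}$ is nilpotent, and so $\tau(C)=\lambda=1$.
Therefore $\tau(C)$ is a nonnegative continuous function of $B$, equal to
$1$ at $B=I$. Using (b) once more, we arrive at the contradiction
\[
0<\int\tau(A^{-1}BAB^{-1})\,dB=\tau(A^{-1})\tau(A)=0.\qedhere
\]
\end{proof}

\section{The structure of compact groups with real commutator spectra}
\label{sec-structure}

Here we deduce \cite[Theorem 4.1]{MR2} from Theorem \ref{thm-group}.
Nothing in this section is used in Section \ref{sec-semigroups}.

We keep the notation of \cite{MR2}. Let $\cC_n$ be the group generated by
the permutation matrix $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto e_1$.
Write $J^K=K^{-1}JK$, and for diagonal $J$ and $K\in\cC_n$ put
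$\avg_K(J)=\prod_{L\in\langle K\rangle}J^L$. Let $\cJ_n$ be the group of
diagonal matrices $J$ with diagonal entries $\pm1$ such that
$\avg_K(J)=\det(J)I$ for every $K\in\cC_n\setminus\{I\}$.

\begin{thm}\label{thm-structure}
For $n\ge2$, an irreducible compact group $\cG\subseteq\Mn$ has property
\textup{(R)} if and only if $n$ is odd and $\cG$ is similar to $\cC_n\cD$,
where $\cD$ is a nonscalar subgroup of $\cJ_n$ normalized by $\cC_n$.
\end{thm}

We need two counting facts about a finite group \cite[Chapter 23]{JL}.
First, there are as many real-valued irreducible characters as conjugacy
classes closed under inversion. Second, the equation $g^2=1$ has
$\sum\nu(\chi)\chi(1)$ solutions, where the sum runs over these characters
and $\nu$ is the indicator. They yield the following lemma, which replaces
the appeal to \cite{MR1}. For a more general theorem on involutions in
real representations, due to Malzan, see \cite{I}.

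\begin{lemma}\label{lem-involutions}
Let $\cG\subseteq\Mn$, $n\ge2$, be an irreducible compact group with
\textup{(R)}. Then $\cG$ is finite, and $\cJ=\{G\in\cG:G^2=I\}$ is a
nonscalar abelian normal subgroup.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-group} we may take $\cG$ to be real orthogonal. Recall
that a real skew-symmetric matrix with real spectrum is zero. If $X$ is in
the Lie algebra of $\cG$ and $B\in\cG$, this applies to
\[
X-BXB^{-1}=\lim_{t\to0}t^{-1}\bigl(e^{tX}-Be^{tX}B^{-1}\bigr).
\]
So $X$ is scalar by Schur's lemma and, being skew-symmetric, is zero.
Hence $\cG$ is finite.

If $G$ is conjugate in $\cG$ to $G^{-1}$, the same observation gives
$G-G^{-1}=0$, that is, $G\in\cJ$. For $J,J'\in\cJ$ the product $JJ'$ is
conjugate to its inverse $J'J$. Thus $\cJ$ is a subgroup, and it is
evidently abelian and normal.

Suppose that $\cJ\subseteq\{\pm I\}$. Then at most two classes are closed
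under inversion, so the trivial character and $\tr$ are the only
real-valued irreducible characters. Both have indicator $1$, which gives
$|\cJ|=1+n>2$, a contradiction.
\end{proof}

The four steps below are shortened forms of Steps Four to Nine in
\cite{MR2}.

\begin{proof}[Proof of Theorem \ref{thm-structure}]
$(\Longleftarrow)$: For $A,B\in\cC_n\cD$ we have $[A,B]=(X-I)BA$, where
$X=ABA^{-1}B^{-1}$ lies in $\cD$ and has determinant $1$. Write $BA=DK$
with $D\in\cD$ and $K\in\cC_n$. If $K=I$, then $[A,B]$ is real and
diagonal. Otherwise $\avg_K(X)=I$, so the entries of $X$ along each cycle
of $K$ have product $1$. The cycle has odd length, so one of these entries
is $1$. Thus $(X-I)DK$ is a direct sum of weighted cycles, each with a
zero weight, and is nilpotent.

$(\Longrightarrow)$: We use induction on $n$. Take $\cG$ to be real, and
let $\cJ$ be as in Lemma \ref{lem-involutions}. The joint eigenspaces
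$V_1,\dots,V_r$ of $\cJ$ are spanned by real vectors, and $r\ge2$. By
Clifford's theorem \cite{C}, $\cG$ permutes them transitively, and the
stabilizer of $V_i$ restricts to an irreducible group $\cH_i$ on $V_i$.
This group has (R). It has no element of order four: if $\dim V_i=1$, then
$\cH_i\subseteq\{\pm1\}$, and otherwise, by induction, $\cH_i$ has a
normal subgroup of exponent two and odd index.

\smallskip
\noindent STEP ONE: \textsl{The index of $\cJ$ in $\cG$ is odd.}

It suffices to show that $G^2\in\cJ$ implies $G^2=I$. Such an element $G$
permutes the $V_i$ in cycles of length at most two. If it fixes $V_i$,
then $G^2=I$ on $V_i$, since $\cH_i$ has no element of order four. If it
interchanges $V_i$ and $V_j$, choose $J\in\cJ$ with opposite signs on these
spaces. On $V_i\oplus V_j$ we have $G-JGJ^{-1}=2G$. So there $G$ has real
spectrum and finite order, and again $G^2=I$.

\smallskip
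\noindent STEP TWO: \textsl{Each $V_i$ is a line.}

The image of $\cJ$ in $\cH_i$ is a scalar subgroup of odd index, so all
involutions in $\cH_i$ are scalar. Lemma \ref{lem-involutions} forces
$\dim V_i=1$.

\smallskip
\noindent STEP THREE: \textsl{In a suitable basis $\cJ$ is diagonal and
$\cG=\cK\cJ$, where $\cK$ is an abelian group of odd order $n$ permuting
the basis regularly.}

A normal subgroup whose order and index are coprime has a complement
(Schur--Zassenhaus). Let $\cK$ be a complement of $\cJ$. Its order is odd,
so by Lemma \ref{lem-involutions} its irreducible summands are
one-dimensional, and it is abelian. As $\cK$ is transitive on the lines
$V_i$, a member that fixes one of them fixes all. That member acts on each
line by $\pm1$, and so lies in $\cK\cap\cJ=\{I\}$. The required basis is
$\{Ke:K\in\cK\}$, where $0\ne e\in V_1$.

\smallskip
\noindent STEP FOUR: \textsl{If $J\in\cJ$ commutes with some
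$K\in\cK\setminus\{I\}$, then $J$ is scalar.}

All cycles of $K$ have the same length $m\ge3$. For $L\in\cK$ the diagonal
matrix $J-J^L$ commutes with $K$, and so takes a constant real value $c$
on any given cycle. Then $ce^{2\pi i/m}$ is an eigenvalue of
$K(J-J^L)=KJ-(KJ)^L$, whence $c=0$. Thus $J=J^L$ for all $L\in\cK$, and
$J$ is scalar by transitivity.

\smallskip
\noindent CONCLUSION: \textsl{After reordering the basis, $\cK=\cC_n$ and
$\cJ\subseteq\cJ_n$.}

The group $\{J\in\cJ:\det J=1\}$ does not contain $-I$. It is nontrivial,
since it contains all $JJ^L$ with $J\in\cJ$ and $L\in\cK$. Let $\cN$ be
minimal among its nontrivial subgroups normalized by $\cK$. Then $\cN$ is
a simple module over the commutative ring $\mathbb{F}_2\cK$, whose image
in $\operatorname{End}(\cN)$ is therefore a finite field. By Step Four,
$\cK$ embeds in the multiplicative group of that field. Hence $\cK$ is
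cyclic, and we can order the basis so that $\cK=\cC_n$.

Finally, let $J\in\cJ$, and let $K\in\cK$ have order $m>1$. Since
$\avg_K(J)\in\cJ$ commutes with $K$, it equals $\varepsilon I$ with
$\varepsilon=\pm1$. As $m$ and $n$ are odd,
$\varepsilon=\varepsilon^n=(\det J)^m=\det J$.
\end{proof}

\section{Semigroups with real commutator spectra are realizable}
\label{sec-semigroups}

Theorem \ref{thm-group} says nothing when the space $W$ in Lemma
\ref{lem-compress} is a line, so we treat that case first. The idea of
taking traces of squared commutators of rank-one members comes from
\cite[Lemma 5.1]{MR2}. Here two such traces add up to a perfect square.

\begin{lemma}\label{lem-rankone}
Let $\cS\subseteq\Mn$, $n\ge2$, be an irreducible semigroup with
\textup{(R)}. If $A\in\cS$ has rank one, then $\tr(AS)$ is real for every
$S\in\cS$.
\end{lemma}

\begin{proof}
Write $A=xf$ with a column $x$ and a row $f$. Suppose that
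$\lambda=\tr(AS_0)=fS_0x$ is not real for some $S_0\in\cS$. Then
$\lambda A=AS_0A\in\cS$. For $S,T\in\cS$, the commutators $[AS,TA]$ and
$[A,TAS]$ therefore have real spectra both before and after multiplication
by $\lambda$. Hence they are nilpotent.

A matrix $Z$ of rank at most one satisfies $Z^2=\tr(Z)Z$. For two such
matrices $X$ and $Y$ it follows that
\[
\tfrac12\tr\bigl([X,Y]^2\bigr)=\tr(XY)\bigl(\tr(XY)-\tr(X)\tr(Y)\bigr).
\]
Put $u=(fx)(fSTx)$ and $v=(fSx)(fTx)$. For our two commutators the formula
reads $0=u(u-v)$ and $0=v(v-u)$. Adding gives $(u-v)^2=0$, that is,
\[
fS\bigl((fx)Tx-(fTx)x\bigr)=0\qquad\text{for all }S,T\in\cS.
\]
Since $\cS y$ spans $\CC^n$ whenever $y\ne0$, we obtain $(fx)Tx=(fTx)x$
for all $T\in\cS$. The choice $T=S_0$ shows that $fx\ne0$. Thus $\CC x$ is
invariant under $\cS$, a contradiction.
\end{proof}

\begin{thm}[Mastnak--Radjavi]\label{thm-main}
Let $n\ge2$, and let $\cS\subseteq\Mn$ be an irreducible semigroup. If
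$ST-TS$ has real spectrum whenever $S,T\in\cS$, then $\cS$ is
simultaneously similar to a semigroup of real matrices.
\end{thm}

\begin{proof}
Replace $\cS$ by $\overline{\RR^+\cS}$, and choose a nonzero $A\in\cS$ of
least rank, with range $W$. If $\dim W=1$, then $A\cS|_W$ consists of the
scalars $\tr(AS)$, which are real by Lemma \ref{lem-rankone}. If
$\dim W\ge2$, then $A\cS|_W$ is realizable by Lemma \ref{lem-compress} and
Theorem \ref{thm-group}. In both cases $\cS$ is realizable by Lemma
\ref{lem-lift}.
\end{proof}

\begin{remark}
The proof gives a little more. It is enough that, for some fixed
$\delta>0$, every eigenvalue $z$ of every ring commutator satisfies
$\operatorname{Re}(z^2)\ge\delta|z|^2$. (Property (R) is the case
$\delta=1$.) This condition has the same permanence properties as (R). In
the proof of Theorem \ref{thm-group} it gives $\operatorname{Re}F\ge0$,
with equality only for nilpotent differences, which is all that is needed.
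In Lemma \ref{lem-rankone} we have $\lambda^kA\in\cS$ for all $k\ge0$, so
an eigenvalue $z$ of either commutator satisfies
$\operatorname{Re}(\omega^kz^2)\ge\delta|z|^2$, where
$\omega=\lambda^2/|\lambda|^2\ne1$. Averaging over $k$ gives $z=0$, and the
rest is unchanged.
\end{remark}

\end{document}
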